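\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\title{A short count of the triangles in a $C_5$-free graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-1em}
\begin{abstract}
We give a short proof of the recent theorem that
$\ex(n,K_3,C_5)=\left(\frac1{3\sqrt3}+o(1)\right)n^{3/2}$.
An elementary count of second and third neighborhoods shows that a
$C_5$-free graph on $n$ vertices has at most $n^{3/2}/(3\sqrt3)+O(\nu)$
triangles, where $\nu$ is its largest number of edge-disjoint triangles.
The theorem follows because $\nu=o(n^{3/2})$, by a result of Conlon, Fox,
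Sudakov and Zhao that both earlier proofs also use.
\end{abstract}

\section{Introduction}
Let $\ex(n,K_3,C_5)$ be the largest number of triangles in a simple
graph on $n$ vertices that has no five-cycle as a subgraph.

Bollob\'as and Gy\H{o}ri \cite{BG} showed that this function has order
$n^{3/2}$, with leading constant between $1/(3\sqrt3)$ and $5/4$.
The upper constant was lowered to $\sqrt3/2$ by Alon and Shikhelman
\cite{AS}, to $1/(2\sqrt2)$ by Ergemlidze, Gy\H{o}ri, Methuku and Salia
\cite{EGMS}, to about $0.232$ by Ergemlidze and Methuku \cite{EM}, and
to $1/(2\sqrt6)$ by Lv, He and Lu \cite{LHL}. Two preprints of
November 2026, one by Gao, He and Yang \cite{GHY} and one by Cui,
Gy\H{o}ri, Zhang and Zhu \cite{CGZZ}, closed the gap.

\begin{theorem}[\cite{CGZZ,GHY}]\label{thm:main}
As $n\to\infty$, we have
$\ex(n,K_3,C_5)=\left(\frac1{3\sqrt3}+o(1)\right)n^{3/2}$.
\end{theorem}

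Both proofs partition the vertices into boundedly many classes and pass
to a weighted graph on the classes. They clean this graph with counting
and removal lemmas for five-cycles, and they need a separate sharp
estimate for the bipartite case. The proof below works directly in the
original graph and has none of these steps. It gives the following
bound, in which $\nu(G)$ is the largest number of pairwise edge-disjoint
triangles in $G$.

\begin{theorem}\label{thm:packing}
There is an absolute constant $C$ such that every $C_5$-free graph $G$
on $n$ vertices has at most $n^{3/2}/(3\sqrt3)+C\nu(G)$ triangles.
\end{theorem}

We prove Theorem~\ref{thm:packing} from scratch, by double counting and
the Cauchy--Schwarz and AM--GM inequalities. The upper bound in
Theorem~\ref{thm:main} then needs one outside result, proved by the
regularity method, to show that the error term is small. Both
\cite{CGZZ} and \cite{GHY} apply this result in their opening reduction.

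\begin{theorem}[{Conlon, Fox, Sudakov and Zhao \cite[Corollary~1.4]{CFSZ}}]
\label{thm:removal}
For every $\varepsilon>0$ and all sufficiently large $n$, every
$C_5$-free graph on $n$ vertices has a set of at most
$\varepsilon n^{3/2}$ edges that meets all its triangles.
\end{theorem}

Several of our ingredients come from earlier work. The decomposition
into books is from \cite{EGMS}. The deletion of vertices in few
triangles and the bounds on the number of two-edge paths appear in
\cite{EM}. The orientation of the spokes, with half weight on paths that
come in pairs, is used in \cite{CGZZ,GHY}, and the joint second
neighborhood of a base is estimated in \cite[Section~3]{GHY}. Our count
of the third neighborhood is a weighted form of the
K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST}; bounds of that type are
applied to consecutive distance layers in \cite{JLM}, for example. What
we add is the resulting inequality for a single book, together with a
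way to sum it that requires no bipartition.

\paragraph{Overview of the proof.}
After a small deletion, the triangles form books. Each book has a base
edge and some pages, joined to the base by spokes. In the graph of
spokes, the vertices two steps from a base are different from those
three steps from it, so these two sets have at most $n$ vertices in
total. We bound the first set from below by counting paths, and the
second by an average of squared degrees.

To see why this gives the right constant, suppose that all ends of bases
have degree $a$, that all pages have degree $b$, and that no vertex plays
both roles. Up to lower-order terms, the two counts give $ab+a^2\le n$.
The number of spokes is $m=nab/(a+b)$, so
$m^2/n^3\le ab^2/(a+b)^3\le4/27$, and there are $m/2$ triangles. In
general we sum over all books and apply one numerical inequality to each
spoke.

\paragraph{Organization and notation.}
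Section~\ref{sec:framework} sets up the books, states two lemmas and
deduces the theorems from them. The lemmas are proved in
Sections~\ref{sec:book} and~\ref{sec:local}. Every constant implied by
$O(\cdot)$ is absolute.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:packing}}
\label{sec:framework}

\subsection{Reduction to books}
Call a graph \emph{reduced} if it contains neither $C_5$ nor $K_4$ and
each of its edges lies in a triangle. The following facts are essentially
those of \cite{EGMS}, and we include their short proofs.

\begin{proposition}\label{prop:blocks}
Let $G$ be a $C_5$-free graph.
\begin{enumerate}
\item[(i)] Deleting the edges of all copies of $K_4$ destroys at most
$4\nu(G)$ triangles.
\item[(ii)] If $G$ is reduced, then each triangle has at most one edge
that lies in another triangle.
\item[(iii)] If $G$ is reduced, then each four-cycle has a chord.
\end{enumerate}
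\end{proposition}

\begin{proof}
(i) If $a,b,c,d$ span a $K_4$ and $abe$ is a triangle with $e$ outside
it, then $aebcd$ is a five-cycle. So a triangle that shares an edge with
a $K_4$ lies inside it. Hence the copies of $K_4$ are edge-disjoint,
there are at most $\nu(G)$ of them, and each accounts for four triangles.

(ii) Suppose that $abd$ and $ace$ are triangles other than the triangle
$abc$. If $d=e$ we have a $K_4$, and otherwise $daecb$ is a five-cycle.

(iii) Let $abcd$ be a four-cycle, and let $abe$ be a triangle. If the
cycle has no chord, then $e\notin\{c,d\}$ and $aebcd$ is a five-cycle.
\end{proof}

Let $G$ be reduced. In each triangle choose one edge as the \emph{base},
taking the edge shared with another triangle if there is one. The
opposite vertex is the \emph{page}, and the other two edges are the
\emph{spokes}. By Proposition~\ref{prop:blocks}(ii), a spoke lies in only
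one triangle, so no edge is both a spoke and a base. The triangles with a
given base form a \emph{book}. Different books are edge-disjoint, so
there are at most $\nu(G)$ books.

Let $H$ be the graph on $V(G)$ formed by the spokes. It has two edges for
each triangle of $G$. It contains no triangle and no five-cycle, and
therefore no closed walk of length five.

Direct each spoke towards the page of its triangle, and write $u\to v$
for the resulting arcs. The neighborhood $N(v)$, the degree $d(v)$, the
outdegree $d^+(v)$ and the indegree $d^-(v)$ always refer to $H$. A
vertex $v$ is an end of the base in $d^+(v)$ triangles and is the page in
$d^-(v)/2$ triangles. In particular, it lies in at most $d(v)$ triangles.

\subsection{The main lemmas}
For a vertex $v$ with $d(v)>0$, put
\[
 R(v)=\sum_{u\in N(v)}d(u)+\sum_{u\to v}d^-(u),\qquad
 S(v)=\frac1{d(v)}\left(\sum_{u\to v}d(u)^2
       +\frac12\sum_{v\to u}d(u)^2\right),
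\]
where all sums run over $u$. The first lemma uses $R$ to count the second
neighborhood of a base and $S$ to count its third neighborhood.

\begin{lemma}\label{lem:book}
Let $G$ be a reduced graph on $n$ vertices in which every vertex lies in
more than $\sqrt n/6$ triangles. If a book has base $st$ and a set $P$ of
$k$ pages, then
\[
 \frac{R(s)+R(t)}2+\frac1k\sum_{p\in P}S(p)\le n+O(n/k).
\]
\end{lemma}

The second lemma is the inequality that we apply to each spoke.

\begin{lemma}\label{lem:local}
For all $x,y>0$ and $\alpha,\beta\in[0,1]$,
\[
 (\alpha+2\beta-\alpha\beta)xy+(1-\beta)x^2+\frac{1-\alpha}2\,y^2
 +\frac4x+\frac4y+\frac{1-\alpha-\beta}2\ge9.
\]
\end{lemma}

\subsection{The bounds on the number of triangles}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $T$ be the number of triangles in $G$, and write $\nu=\nu(G)$ and
$q=\sqrt{n/3}$. We have to show that $T\le q^3+O(\nu)$.

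First suppose that $G$ satisfies the hypotheses of Lemma~\ref{lem:book},
and let $m=e(H)=2T$. Multiply the inequality of that lemma by $2k$ and
sum over the at most $\nu$ books. This gives
\begin{equation}\label{eq:sum}
 \sum_vd^+(v)R(v)+\sum_vd^-(v)S(v)\le mn+O(n\nu).
\end{equation}
Put $\alpha_v=d^+(v)/d(v)$. An arc $u\to v$ contributes $d(v)$ to $R(u)$
and $(2-\alpha_u)d(u)$ to $R(v)$. It also contributes $d(u)^2/d(v)$ to
$S(v)$ and $d(v)^2/(2d(u))$ to $S(u)$. So the left side of
\eqref{eq:sum} is the following sum over all arcs:
\[
 \sum_{u\to v}\left((\alpha_u+2\alpha_v-\alpha_u\alpha_v)\,d(u)d(v)
 +(1-\alpha_v)\,d(u)^2+\frac{1-\alpha_u}2\,d(v)^2\right).
\]
Since each vertex $v$ lies on $d(v)$ arcs, we also have
\[
 \sum_{u\to v}\left(\frac1{d(u)}+\frac1{d(v)}\right)=n,\qquad
 \sum_{u\to v}(1-\alpha_u-\alpha_v)=m-\sum_vd^+(v)=0.
\]
Apply Lemma~\ref{lem:local} to each arc $u\to v$, with $x=d(u)/q$,
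$y=d(v)/q$, $\alpha=\alpha_u$ and $\beta=\alpha_v$. Adding these $m$
inequalities and using $n=3q^2$, we obtain
\[
 9m\le\frac{mn+O(n\nu)}{q^2}+4qn=3m+12q^3+O(\nu).
\]
Thus $T=m/2\le q^3+C_0\nu$ for an absolute constant $C_0>0$.

We extend this bound, with the same $C_0$, to all graphs without $C_5$
and $K_4$ by induction on $n$. It is trivial for $n\le2$. Edges that lie
in no triangle may be deleted, so assume that $G$ is reduced. By the case
just treated, we may also assume that some vertex lies in at most
$\sqrt n/6$ triangles. Deleting this vertex does not increase $\nu$, so
\[
 T\le\frac{(n-1)^{3/2}}{3\sqrt3}+C_0\nu+\frac{\sqrt n}6
  \le\frac{(n-1)\sqrt n+\sqrt n}{3\sqrt3}+C_0\nu=q^3+C_0\nu.
\]
By Proposition~\ref{prop:blocks}(i), the theorem holds for all $C_5$-free
graphs with $C=C_0+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A set of edges that meets all triangles of $G$ has at least $\nu(G)$
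elements. Theorem~\ref{thm:removal} therefore gives $\nu(G)=o(n^{3/2})$
uniformly over $C_5$-free graphs, and the upper bound follows from
Theorem~\ref{thm:packing}.

For the lower bound we recall the construction from \cite{BG}. Let $r$ be
the largest prime for which $M=r^2+r+1\le n/3$, so that $M\sim n/3$ by
the prime number theorem. Take the incidence graph of a projective plane
of order $r$. Replace each line by two adjacent vertices, both joined to
all points of that line, and add $n-3M$ isolated vertices. The result has
$(r+1)M\ge M^{3/2}$ triangles. Since the incidence graph is bipartite, a
five-cycle would use an odd number of the edges between two copies of a
line. These edges form a matching, so it would use exactly one.
Contracting that edge would give a four-cycle in the incidence graph,
which is impossible.
\end{proof}

\section{Proof of Lemma~\ref{lem:book}}\label{sec:book}

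\subsection{Walks of length two}
Call a two-edge walk $uxz$ in $H$ \emph{open} if $u\ne z$ and
$uz\notin E(G)$. Let $c(u,z)=c(z,u)$ be the number of open walks from $u$
to $z$.

\begin{lemma}\label{lem:walks}
In a reduced graph the following hold.
\begin{enumerate}
\item[(i)] At most $2d(u)$ of the two-edge walks starting at a vertex $u$
are not open.
\item[(ii)] For all $u,z$ we have $c(u,z)\le2$.
\item[(iii)] For every base $st$ and every vertex $z$ we have
$c(s,z)+c(t,z)\le2$. If equality holds, then neither of the two walks is
directed as $z\to x\to s$ or $z\to x\to t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $uxz$ is not open, then $z$ is either $u$ or the third vertex of
the unique triangle that contains the spoke $ux$.

(ii) Two open walks $uxz$ and $ux'z$ form a four-cycle, whose chord must
be $xx'$. Three such walks would therefore give a $K_4$ on $u$ and their
middle vertices. Note also that the chord $xx'$ lies in two triangles, so
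it is a base with pages $u$ and $z$. Hence $x\to z$ and $x'\to z$.

(iii) If $c(s,z)=0$ or $c(t,z)=0$, both assertions follow from the proof
of (ii). Otherwise take any open walks $sxz$ and $tx'z$. None of $x,x',z$
belongs to $\{s,t\}$, because the walks are open and $st$ is not a spoke.
So $x=x'$, or else $sxzx't$ would be a five-cycle. As the two walks were
arbitrary, $c(s,z)=c(t,z)=1$. Finally, $x$ is a page of the book with
base $st$, so $s\to x$ and $t\to x$.
\end{proof}

\subsection{The second and third neighborhoods of a base}

\begin{proof}[Proof of Lemma~\ref{lem:book}]
Every degree in $H$ exceeds $\sqrt n/6$. Counting the open walks from a
vertex $v$ by Lemma~\ref{lem:walks}(i) and (ii), we get
$d(v)(\sqrt n/6-2)\le2n$. This gives $d(v)\le24\sqrt n$ when $n\ge24^2$,
and the same bound is trivial for smaller $n$. So all degrees have order
$\sqrt n$. Since $k\le d(s)$, we also have $\sqrt n=O(n/k)$.

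Let $U$ be the set of vertices reached from $s$ or $t$ by an open walk,
and put
\[
 Z=\bigcup_{p\in P}N(p)\setminus\{s,t\},\qquad W=\bigcup_{u\in Z}N(u).
\]
Each vertex of $W$ is joined to both $s$ and $t$ by walks of length three
in $H$. As $H$ has no closed walk of length five, $U$ and $W$ are
disjoint. Thus $|U|+|W|\le n$, and the lemma follows from the next two
claims.

\medskip\noindent
\emph{Claim 1.} $\frac12\bigl(R(s)+R(t)\bigr)\le|U|+O(n/k)$.

\smallskip
Give each two-edge walk $vxz$ with $v\in\{s,t\}$ weight $1$ if
$z\to x\to v$, and weight $1/2$ otherwise. The total weight is
$\frac12(R(s)+R(t))$. By Lemma~\ref{lem:walks}(iii), the open walks that
end at any one vertex of $U$ have total weight at most $1$. By
Lemma~\ref{lem:walks}(i), there are only $O(\sqrt n)$ other walks. This
proves Claim~1.

\medskip\noindent
\emph{Claim 2.} $\frac1k\sum_{p\in P}S(p)\le|W|+O(n/k)$.

\smallskip
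Each $u\in Z$ has exactly one neighbor $p$ in $P$, since a second
neighbor $p'$ would give the five-cycle $spup't$. Define
\[
 w(u)=\frac1{k\,d(p)}\quad\text{if }u\to p,\qquad
 w(u)=\frac1{2k\,d(p)}\quad\text{if }p\to u,
\]
and let $w$ vanish outside $Z$. These are the coefficients of $d(u)^2$ in
$\frac1k\sum_{p\in P}S(p)$. The only terms left out are those of $s$ and
$t$, so
\begin{equation}\label{eq:weights}
 \frac1k\sum_{p\in P}S(p)=\sum_{u\in Z}w(u)d(u)^2+O(\sqrt n).
\end{equation}

Put $g(z)=\sum_{v\in N(z)}w(v)$, which is positive exactly when $z\in W$.
Fix $u\in Z$. Then $\sum_{z\in N(u)}g(z)$ is the sum of $w(v)$ over all
two-edge walks $uzv$. The walks that are not open contribute $O(1/k)$,
because there are $O(\sqrt n)$ of them and $w=O(1/(k\sqrt n))$. The open
walks contribute
\[
 \sum_vw(v)c(u,v)\le\frac1k\sum_{p\in P}\frac1{d(p)}
 \left(\sum_{v\to p}c(u,v)+\frac12\sum_{p\to v}c(u,v)\right).
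\]
The in-neighbors of $p$ split into pairs, namely the bases of the
triangles with page $p$. By Lemma~\ref{lem:walks}(iii) and (ii), the
expression in parentheses is therefore at most $d^-(p)+d^+(p)=d(p)$.
Hence $\sum_{z\in N(u)}g(z)\le1+O(1/k)$, and Cauchy--Schwarz gives
\[
 d(u)^2\le\left(\sum_{z\in N(u)}g(z)\right)
          \left(\sum_{z\in N(u)}\frac1{g(z)}\right)
 \le\bigl(1+O(1/k)\bigr)\sum_{z\in N(u)}\frac1{g(z)}.
\]
Multiplying by $w(u)$ and summing over $u\in Z$, we find that
\[
 \sum_{u\in Z}w(u)d(u)^2
 \le\bigl(1+O(1/k)\bigr)\sum_{z\in W}\frac1{g(z)}\sum_{u\in N(z)}w(u)
 =\bigl(1+O(1/k)\bigr)|W|.
\]
Together with \eqref{eq:weights} and $|W|\le n$, this proves Claim~2.
\end{proof}

\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Fix $x,y>0$, and denote the left side by $\Phi(\alpha,\beta)$. This
function is affine in each of $\alpha$ and $\beta$ separately, so its
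minimum on $[0,1]^2$ is attained at a corner.

At the corner $(1,0)$, apply AM--GM to nine terms with product $1$:
\[
 \Phi(1,0)=2\cdot\frac{xy}2+x^2+4\cdot\frac1x+2\cdot\frac2y\ge9.
\]
For the other corners, AM--GM with three terms gives
\[
 x^2+\frac4x\ge\sqrt[3]{108}>\frac{19}4,\qquad
 \frac{y^2}2+\frac4y\ge\sqrt[3]{54}>\frac{15}4,\qquad
 2xy+\frac4x+\frac4y\ge\sqrt[3]{864}>\frac{19}2.
\]
Consequently,
\begin{align*}
 \Phi(0,0)&=x^2+\frac4x+\frac{y^2}2+\frac4y+\frac12>9,\\
 \Phi(1,1)&=2xy+\frac4x+\frac4y-\frac12>9,\\
 \Phi(0,1)&=2xy+\frac4x+\frac4y+\frac{y^2}2>9.\qedhere
\end{align*}
\end{proof}

\end{document}
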